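# QGP tomography from the photon energy dependence of γ-hadron correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon tagged hadrons probe the quark-gluon plasma over a path length $L$ that is not observed. The $L$ dependence of the modification factor $I_{AA}$ has therefore been taken from simulations with an assumed geometry and energy loss. We prove that it is fixed by the correlation itself in quark-gluon cascades whose local rates fall as a power of the parton energy, as in the Landau-Pomeranchuk-Migdal (LPM) regime, and whose vacuum stages are scale invariant. The $x_E$ distribution above a threshold, in any interval of photon energies, determines the power, the distribution of $L/\langle L\rangle$, and $I_{AA}$ at each value of $L/\langle L\rangle$. The geometry, splitting kernels, vacuum shower and fragmentation functions need not be known. For the net charge correlation we also obtain exact sum rules for all moments of $L/\langle L\rangle$, a sharp attenuation law, and a lower bound on the path-length variance from two photon energies.

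**Key words:** direct photon, QGP, tomography, path length, inverse problem

**PACS:** 24.85.+p, 25.75.Bh, 25.75.Cj

## 1 Introduction

Heavy-ion collisions at RHIC and the LHC create a quark-gluon plasma (QGP), which degrades the energy of hard partons. In $qg\to\gamma q$ and $q\bar q\to\gamma g$ the photon escapes and records the initial energy of its partner. The recoiling hadrons are thus a calibrated probe of the medium [1], and ALICE has recently measured them in Pb-Pb collisions [2]. Zhang, Owens, Wang and Wang showed that hard recoil hadrons come from the surface and softer ones from the volume [3]. Mao et al. illustrated this with QPYTHIA [4]. They computed the distribution of $L$ and the factor $I_{AA}(L)$ in two regions of $x_E$, and noted that the $L$ dependence would be difficult to measure.

The obstacle was spelled out by Renk [5]. The correlation gives the energy loss averaged over paths, and this average does not separate geometry from dynamics. Later methods locate the production point much more precisely, using transverse gradients or neural networks [6], but they are calibrated on simulations. Data-driven extractions of the length dependence [7] take the lengths from a Glauber model and assume the form of the energy loss distribution. To our knowledge, no earlier work shows that the data determine both the path-length distribution and the response at fixed length.

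Two ideas from other fields enter our solution. Elbers and Ridder showed that an observed variable which multiplies a decay rate separates that rate from unobserved heterogeneity [8], and Abbring adapted this to Lévy processes [9]. The photon energy plays that role here, although the rate changes as the parton slows down and the parton is seen only through hadrons. We also use the classical moment recursion of self-similar fragmentation [10], which has been applied to recover kernels when the evolution time is known [11].

We first describe the pp baseline. For AA collisions we then establish the selectivity in $L$ (Theorem 1), sum rules for the moments of $L$ (Theorem 2), and the main result, the determination of the path-length distribution together with $I_{AA}(x_E,L)$ (Theorem 3). All results are analytic.

## 2 γ-hadron correlation in pp collisions

Let $E=p_T^\gamma$ and $x_E=-\vec p_T^{\,h}\cdot\vec p_T^{\,\gamma}/E^2$. For a smooth selection function $F$, the away-side yield per photon is

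$$Y_F(E)=\frac1{N_\gamma}\sum_h w_h\,F(x_E^h).$$

In the *inclusive channel* $w_h=x_E^h$, so knowing $Y_F$ for all $F$ amounts to knowing the usual $x_E$ distribution. In the *net charge channel* $w_h$ is the hadron charge. This channel is non-zero because Compton scattering favours $u$ quarks [12].

We work in the collinear approximation. The hard process, the $k_T$ imbalance and the vacuum shower supply partons of species $i$ and energy $yE$ with distribution $v_i(dy)$. Their fragmentation is described by $d_i(dz)$. Both distributions are energy weighted in the inclusive channel. Then

$$Y_F^{pp}=\sum_i\iint v_i(dy)\,d_i(dz)\,F(yz). \tag{1}$$

The baseline is understood to have the initial-state flavour content of the nuclear collision.

Write $v_i(N)=\int y^Nv_i(dy)$ and $d_i(N)=\int z^Nd_i(dz)$, and let $V(N)$ and $D(N)$ be their sums over the finitely many species. Throughout, $c$ and $C$ denote positive constants. We assume:

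- **(V1)** The $v_i$ and $d_i$ are finite non-negative measures with $y$ bounded and $z\le1$. They do not depend on $E$ or on the path.
- **(V2)** Quarks dominate the endpoint. As $N\to\infty$, $v_i(N)\ge cV(N)>0$ for each quark and antiquark species, and $d_g(N)/D(N)\to0$.

The last condition says that gluon fragmentation is softer than quark fragmentation.

Gluons cancel in the net charge channel. We take the $y$ distribution to have the same shape for all light flavours, so this channel has a single species, the valence quark.

## 3 Medium modification and path length in heavy-ion collisions

### 3.1 The cascade

The medium acts between the vacuum shower and fragmentation, as in the factorized picture of Ref. [13]. A single-particle distribution is obtained by following one parton. In the net charge channel this is the valence quark. In the inclusive channel, each daughter of a splitting is followed with probability equal to its energy fraction.

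The followed parton changes from $(i,\omega)$ to $(j,z\omega)$ at a rate $R_{ij}(t,\omega;dz)$, where $0\le z<1$ and $z=0$ means absorption. As usual, soft emissions are regulated by a cut that is removed at the end. We speak of a *scaling cascade* when

$$R_{ij}=\rho(t)\,\omega^{-\alpha}K_{ij}(dz),\qquad \alpha>0,\qquad L=\int\rho(t)\,dt . \tag{2}$$

The profile $\rho(t)\ge0$ along the path is arbitrary. Thus $L$ is a density weighted length, proportional to the geometric length in a uniform medium. Its distribution over paths is $P(dL)$, and $\langle\cdot\rangle$ denotes the average over paths. We assume:

- **(M1)** $P$ has bounded support and positive mean. It does not depend on $E$ or on the initial parton.
- **(M2)** For $i\ne j$, $K_{ij}$ is a finite measure. Each $K_{ii}$ is finite away from $z=1$. Near $z=1$ its density lies between $c(1-z)^{-1-\beta}$ and $C(1-z)^{-1-\beta}$, for some $0<\beta<1$ common to all species. All quarks and antiquarks have the same $K_{ii}$.

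The LPM cascade with the full quark and gluon kernels [14,15] is of this type, with $\alpha=\beta=1/2$ and $\rho\propto\alpha_s\sqrt{\hat q(t)}$.

Set $X=\omega/E$ and $\lambda=E^{-\alpha}$. The rate equation for the average of a function $f_i(X)$, with $f_i(0)=0$, has the generator

$$(Gf)_i(X)=X^{-\alpha}\sum_j\int K_{ij}(dz)\,[f_j(zX)-f_i(X)].$$

The AA yield is

$$Y_F=\langle S_F(\lambda L)\rangle,\qquad S_F(s)=\sum_i\int v_i(dy)\,(e^{sG}f)_i(y),\qquad f_j(X)=\int d_j(dz)F(zX). \tag{3}$$

Here $S_F(0)=Y_F^{pp}$. The two quantities simulated in Ref. [4] correspond to

$$I_{AA}(F,L)=\frac{S_F(\lambda L)}{S_F(0)},\qquad P(dL\,|\,F)=\frac{S_F(\lambda L)}{Y_F}\,P(dL). \tag{4}$$

Multiplying $L$ by a constant and dividing $K$ by the same constant changes nothing. At most $L/\langle L\rangle$ can therefore be determined.

For a constant vector $b$,

$$G(X^Nb)=-X^{N-\alpha}\,\Phi(N)\,b . \tag{5}$$

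The matrix $\Phi(N)$ is the sum of $\mathrm{diag}(\phi_i(N))$ and a matrix bounded for $\mathrm{Re}\,N\ge0$, where

$$\phi_i(N)=\int K_{ii}(dz)(1-z^N).$$

By (M2), $cN^\beta\le\phi_i(N)\le CN^\beta$ at large $N$. We write $\phi$ for the quark value.

### 3.2 Selectivity of the measurement

In the net charge channel, let $I_N=Y_F/Y_F^{pp}$ with $F=x^N$. The factor $d(N)$, assumed non-zero, and the normalization of $v$ cancel in this ratio. They may therefore have any sign and any dependence on $E$.

In this subsection we take Born kinematics, $v\propto\delta(1-y)$, but we do not require Eq. (2). Then $I_N=\langle m_N\rangle$, where $m_N$ is the mean of $(\omega/E)^N$ at the end of a given path. Define an attenuation coefficient and an optical depth,

$$\mu(t,\omega)=\int R(t,\omega;dz)(1-z^N),\qquad T=\int\mu(t,E)\,dt<\infty .$$

**Theorem 1.** *Suppose that, for some $0<\alpha<N$ and all $\omega\le E$,*

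$$\mu(t,E)\le\mu(t,\omega)\le(E/\omega)^\alpha\mu(t,E). \tag{6}$$

*Then, with $k=N/\alpha$,*

$$(1-T/k)_+^k\le m_N\le e^{-T},\qquad 0\le\langle e^{-T}\rangle-I_N\le\delta\equiv\frac{\alpha}{eN}. \tag{7}$$

*Both bounds on $m_N$ are sharp.*

Condition (6) holds for scaling cascades. It also holds, with $\alpha=1$, for any non-negative time-dependent spectrum of emitted energies $\Delta$ that does not depend on $\omega$. The reason is that $1-(1-\Delta/\omega)_+^N$ is increasing and concave in $1/\omega$.

*Proof.* Take $E=1$. The mean of $\omega^N$ decreases at a rate equal to the mean of $\mu(t,\omega)\omega^N$. The first inequality in (6) then gives the upper bound.

For the lower bound, put

$$\tau(t)=\frac1k\int_t^{t_{\rm end}}\mu(t',1)\,dt',\qquad U(t,\omega)=(\omega^\alpha-\tau)_+^k .$$

The function $h(w)=1-(1-w)_+^k$ is concave with $h(0)=0$, so $h(Bw)\le Bh(w)$ for $B\ge1$. For $\omega^\alpha>\tau$, choose $B=\omega^\alpha/(\omega^\alpha-\tau)$ and $w=1-z^\alpha$. Then

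$$U(t,\omega)-U(t,z\omega)=U(t,\omega)\,h(Bw)\le\omega^\alpha(\omega^\alpha-\tau)^{k-1}(1-z^N).$$

Integrating with $R$ and using the second inequality in (6) gives

$$\int R(t,\omega;dz)\,[U(t,\omega)-U(t,z\omega)]\le\mu(t,1)(\omega^\alpha-\tau)^{k-1}=\partial_tU .$$

For $\omega^\alpha\le\tau$, the integral and $\partial_tU$ both vanish. Hence the mean of $U$ never decreases. It starts at $(1-T/k)_+^k$ and ends at $m_N$.

At the maximum of $e^{-T}-(1-T/k)_+^k$ one has $e^{-T}=(1-T/k)^{k-1}$. The maximum therefore equals $Te^{-T}/k\le1/(ek)=\delta$.

Pure absorption attains the upper bound. The drag $d\omega/dt\propto-\omega^{1-\alpha}$, a limit of small jumps, attains the lower one. ∎

For an LPM cascade, $T=\phi(N)L/\sqrt E$. The energy dependence of $I_4$ thus traces the Laplace transform of $P$ with an absolute error of at most $0.046$, whatever the kernel. We draw three further consequences.

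**Surface emission.** In a scaling cascade, paths with $L>L_0$ contribute a fraction at most $e^{-\lambda\phi L_0}/I_N$ of the weighted yield. Suppose that $P(L\le L_1)>0$ for some $L_1<L_0$. Since $\phi(N)/N\to0$, Eq. (7) gives $I_N\ge P(L\le L_1)\,e^{-\lambda\phi L_1(1+o(1))}$. The fraction therefore vanishes as $N\to\infty$. Hard selections pick the shortest paths, as found numerically in Refs. [3,4].

**Two photon energies.** In a scaling cascade let $I_-=I_N(E)$ and $I_+=I_N(2^{1/\alpha}E)$. If $I_++\delta<1$, then

$$\frac{\mathrm{Var}\,L}{\langle L\rangle^2}\ \ge\ \frac{I_--(I_++\delta)^2}{(1-I_+-\delta)^2}. \tag{8}$$

To prove this, let $T\propto L$ be the optical depth at the higher energy. Set $A=\langle e^{-T}\rangle$, $\xi=T/\langle T\rangle$ and $\zeta=(1-e^{-T})/(1-A)$. The difference $\xi-\zeta$ has zero mean and, by concavity of $\zeta$, changes sign at most once, from negative to positive. The sum $\xi+\zeta$ increases with $T$. Hence $\langle\xi^2-\zeta^2\rangle\ge0$, and

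$$\mathrm{Var}\,\xi\ge\frac{\langle e^{-2T}\rangle-A^2}{(1-A)^2}\ge\frac{I_--A^2}{(1-A)^2}.$$

The last expression decreases with $A$ for $A\ge I_-$, and Eq. (7) gives $I_-\le A\le I_++\delta$. This proves (8). For example, the hypothetical values $I_4(E)=0.25$ and $I_4(4E)=0.40$ in an LPM cascade would imply a relative spread in $L$ of at least 40%.

**Rates that are not powers.** Keep (M1) and (M2), but replace $\omega^{-\alpha}$ in Eq. (2) by an unknown positive function $\psi(\omega)$. Assume that $\psi$ decreases to zero and that $\omega^\alpha\psi$ is non-decreasing for some $\alpha$. This allows logarithms of the parent energy. Condition (6) holds, and Eq. (7) gives, at fixed $N$ and $E\to\infty$,

$$1-I_N=\langle L\rangle\psi(E)\phi(N)\,[1+o(1)].$$

For a fixed $N_0>\alpha$, the data therefore give $r(N)=\lim_{E\to\infty}(1-I_N)/(1-I_{N_0})=\phi(N)/\phi(N_0)$. Given $\nu>0$, choose energies $E_N\to\infty$ with $r(N)[1-I_{N_0}(E_N)]\to\nu$. They exist because $\psi$ is continuous and $r(N)\to\infty$. Then $\langle L\rangle\psi(E_N)\phi(N)\to\nu$, and Eq. (7) yields

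$$\lim_{N\to\infty}I_N(E_N)=\big\langle e^{-\nu L/\langle L\rangle}\big\rangle . \tag{9}$$

With unlimited energy reach, the distribution of $L/\langle L\rangle$ is thus determined without knowing $\psi$ or $K$.

### 3.3 Moments of the path length

We return to scaling cascades with arbitrary $v$ and regard $I_N$ as a function of $\lambda$. Let $b_n(N)=(-\partial_\lambda)^nI_N|_{\lambda=0}$.

**Theorem 2.** *In the net charge channel, for every $n\ge1$ and every $N>n\alpha$,*

$$\frac{\langle L^n\rangle}{\langle L\rangle^n}=\frac{b_n(N)}{b_1(N)\,b_1(N-\alpha)\cdots b_1(N-(n-1)\alpha)} . \tag{10}$$

*Proof.* Let $J_N(s)=S_F(s)/S_F(0)$ for $F=x^N$. Equation (5) gives

$$J_N'(s)=-\kappa(N)\,J_{N-\alpha}(s),\qquad\kappa(N)=\phi(N)\,\frac{v(N-\alpha)}{v(N)} . \tag{11}$$

For $M>0$, $J_M$ is continuous and bounded, with $J_M(0)=1$. Since $L$ is bounded, we may differentiate $I_N=\langle J_N(\lambda L)\rangle$ under the average. This gives $b_n(N)=\langle L^n\rangle\prod_{l=0}^{n-1}\kappa(N-l\alpha)$. Substituting $\kappa=b_1/\langle L\rangle$ yields (10). ∎

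The kernel, the vacuum shower and the fragmentation function cancel exactly. The right side of (10) must be independent of $N$, which tests the scaling hypothesis.

As a check, the simplified gluon cascade has the known energy distribution $s\,x^{-1/2}(1-x)^{-3/2}e^{-\pi s^2/(1-x)}$ [14]. Its moments are $1-\phi(N)s+\pi(2N-1)s^2+\dots$, with $\phi(N)=2\sqrt\pi\,\Gamma(N+\tfrac12)/\Gamma(N)$. Indeed $\phi(N)\phi(N-\tfrac12)=2\pi(2N-1)$, as Eq. (11) requires.

### 3.4 Length dependence of the modification factor

We now treat inclusive hadrons, with quark-gluon mixing, a threshold in $x_E$ and a finite range of photon energies.

**Theorem 3.** *Consider two scaling cascades satisfying (V1), (V2), (M1) and (M2), with otherwise unrelated $\alpha,K,v,d,P$. Normalize $\langle L\rangle=1$ in both. Suppose that they give the same $x_E$ distribution for $x_E>x_0>0$ and $E_1<E<E_2$, and that it is not identically zero there. Then they have*

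1. *the same exponent $\alpha$;*
2. *the same path-length distribution $P$;*
3. *the same $S_F(s)$ for all $s\ge0$ and all smooth $F$ supported in $x_E>x_0$.*

*In particular, the data determine both quantities in Eq. (4).*

Only parton energies above $x_0E_1$, and below the kinematic limit for $E_2$, affect these data. The physical rates need to have the form (2) only in that range. Their extension to other energies is a device of the proof.

*Proof.* Let $y_+$ and $z_+$ be the upper ends of the supports of $\sum_i v_i$ and $\sum_i d_i$. Since the data are non-zero, $x_0<y_+z_+$ in each cascade.

**Step 0: smoothness.** On $0<X\le2y_+$ define

$$\|f\|_{M,m}=\max_{i,\;l\le m}\ \sup_X\,X^{-M}\,|(X\partial_X)^lf_i(X)| .$$

For $M>0$ we have $|f_i(zX)-f_i(X)|\le\|f\|_{M,1}X^M(1-z^M)/M$. Also, $X\partial_X$ commutes with $X^\alpha G$. Therefore

$$\|Gf\|_{M-\alpha,m-1}\le C_{M,m}\|f\|_{M,m}.$$

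The operator $e^{sG}$ is an average over cascade histories, so it does not increase the supremum norm. If $M>n\alpha$ and $\|f\|_{M,n}<\infty$, the rate equation can thus be applied $n$ times, and

$$|S_F^{(n)}(s)|\le C\|f\|_{M,n}. \tag{12}$$

**Step 1: continuation to all photon energies.** Fix $F$ supported in $x_E>x_0$. Take a smooth $\eta\ge0$ concentrated near $r=1$, with $\int\eta\,dr/r=1$, and smear the data:

$$W(E)=\int\frac{dr}r\,\eta(r)\,Y_{F(r\,\cdot)}(rE)=\Big\langle\sum_i\int\frac{dX}X\,\tilde v_i(X)\,(e^{\lambda LG}f)_i(X)\Big\rangle . \tag{13}$$

Here $\tilde v_i(X)=\int v_i(dy)\,\eta(X/y)$ is bounded. For narrow $\eta$, the data give $W$ on an interval of $E$. We show that $W$ is analytic.

Energy only decreases, and $f$ vanishes for $X\le x_0$. We may therefore work in $L^2([x_0,2y_+],X^\alpha dX/X)$, extending functions by zero. Put $u=-\ln z$ and cut the diagonal kernels at $u>\varepsilon$. The cut generator $G_\varepsilon$ is bounded. The weight $X^\alpha$ cancels its prefactor, so Plancherel's theorem in $\ln X$ gives

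$$-(g,G_\varepsilon g)=\int\frac{d\theta}{2\pi}\;\hat g(\theta)^\dagger\,\Phi_\varepsilon(i\theta)\,\hat g(\theta). \tag{14}$$

Let $\ell=\max(\varepsilon,1/|\theta|)$. From $|\sin\theta u|\le\min(1,|\theta|u)$ and (M2),

$$|\mathrm{Im}\,\phi_{j,\varepsilon}(i\theta)|\le C(1+\ell^{-\beta}).$$

The real part is non-negative. When $\ell$ is below a fixed small constant, (M2) also gives

$$\mathrm{Re}\,\phi_{j,\varepsilon}(i\theta)\ge c\,\ell^{-1-\beta}\int_\ell^{10\ell}(1-\cos\theta u)\,du\ge7c\,\ell^{-\beta}.$$

Thus $|\mathrm{Im}\,\phi_{j,\varepsilon}|\le C(1+\mathrm{Re}\,\phi_{j,\varepsilon})$ for all $\theta$ and $\varepsilon$. The remainder of $\Phi_\varepsilon$ is uniformly bounded. By (14) there are constants $C_1,C_2$, independent of $\varepsilon$, such that

$$|\mathrm{Im}\,(g,(C_1-G_\varepsilon)g)|\le C_2\,\mathrm{Re}\,(g,(C_1-G_\varepsilon)g).$$

For complex $s$ with $C_2|\mathrm{Im}\,s|<\mathrm{Re}\,s$, it follows that $\mathrm{Re}\,(g,s(G_\varepsilon-C_1)g)\le0$. Hence $\|e^{sG_\varepsilon}\|\le e^{C_1\mathrm{Re}\,s}$.

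Because $L$ is bounded, the cut versions of (13) are analytic in $\lambda$ and locally uniformly bounded in this sector. They converge for real $\lambda$ as $\varepsilon\to0$. By Vitali's theorem, $W$ is real analytic for all $E>0$.

The two cascades therefore have the same $W$ at every energy. The yield $Y_{F(r\,\cdot)}(rE)$ is continuous in $r$ by (12) and the bound $|S_F|\le C\sup|F|$. Shrinking $\eta$ shows that they have the same $Y_F(E)$ for all $E>0$.

**Step 2: the exponent and the distribution.** Choose $x_1>x_0$ below $y_+z_+$ for both cascades. Let $F_N=\chi(x)x^N$, where $\chi$ is smooth, supported in $x>x_0$, and equal to 1 for $x\ge x_1$.

First omit $\chi$. By Eq. (5), the derivative $(-1)^nS_F^{(n)}(0)$ for $F=x^N$ is

$$a_n(N)=v(N-n\alpha)^{\sf T}\,\Phi(N-(n-1)\alpha)\cdots\Phi(N)\,d(N).$$

We evaluate it at fixed $n$ as $N\to\infty$, using four facts.

- The matrix product is the product of the matrices $\mathrm{diag}(\phi_i)$, up to $O(\phi^{n-1})$.
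- Since $\phi$ is positive, increasing and concave, $1-a/N\le\phi(N-a)/\phi(N)\le1$ for $0<a<N$.
- By (V2), the support of each quark measure $v_i$ reaches $y_+$. The weight $y^N$ concentrates there, so $v_i(N-a)/v_i(N)\to y_+^{-a}$. The same holds for $V$.
- By (V2), $a_0\ge cVD$, while the gluon diagonal term in $a_n$ is $o(VD\phi^n)$.

Together they give

$$a_n(N)=a_0(N)\,[\phi(N)/y_+^\alpha]^n\,[1+o(1)].$$

Now restore $\chi$. Apply (12) to $(1-\chi)x^N$, with $M=n\alpha+1$ fixed. The correction to $a_n$ is $O(N^nx_1^N)$. It is negligible, because $a_0(N)\ge c\,x_2^N$ for any fixed $x_2$ between $x_1$ and $y_+z_+$. Hence

$$B_n(N)\equiv\frac{(-\partial_\lambda)^nY_{F_N}}{Y_{F_N}}\bigg|_{\lambda=0}=\langle L^n\rangle\,[\phi(N)/y_+^\alpha]^n\,[1+o(1)].$$

For large $N$ we have $B_1>0$. The yield $Y_{F_N}(E)$ then approaches its high energy limit as a non-zero multiple of $E^{-\alpha}$, which fixes $\alpha$. The $B_n$ are consequently common to both cascades, and

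$$\frac{\langle L^n\rangle}{\langle L\rangle^n}=\lim_{N\to\infty}\frac{B_n(N)}{B_1(N)^n}. \tag{15}$$

A distribution of bounded support is determined by its moments, so $P$ is fixed.

**Step 3: the response at fixed length.** By (12), $|S_F(0)-S_F(s)|\le C\min(s,1)$. Regard $Y_F$ as a function of $\lambda$, so that $Y_F(0)=S_F(0)$. For $0<\mathrm{Re}\,p<1$, Fubini's theorem applied to Eq. (3) gives

$$\int_0^\infty\frac{d\lambda}{\lambda^{1+p}}\,[Y_F(0)-Y_F(\lambda)]=\langle L^p\rangle\int_0^\infty\frac{ds}{s^{1+p}}\,[S_F(0)-S_F(s)]. \tag{16}$$

The left side and $\langle L^p\rangle$ are now known, and $\langle L^p\rangle>0$ for real $p$. The integral on the right is thus known for $0<p<1$, and by analyticity in the whole strip. Uniqueness of the Mellin transform fixes the continuous function $S_F$. ∎

In the net charge channel, the ratios $I_N(E)$ are the moments of the normalized quark distribution at the exit of the medium, and they determine that distribution. Theorem 3 can then be applied with $d=\delta(1-z)$. If the full moments are measured, $\alpha$ and $P$ are therefore fixed even when the fragmentation function and the valence content vary with $E$.

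**The condition $\alpha>0$ cannot be dropped.** Take $\alpha=0$ and one species with $K(du)=du/(2\sqrt\pi\,u^{3/2})$, where $u=-\ln z$, so that $\phi(N)=\sqrt N$. Let $L=1\pm\sigma$ with equal probabilities, where $0<\sigma<1$. Then $I_N=e^{-\sqrt N}\cosh(\sigma\sqrt N)$. The product formula for $\cosh$, Frullani's integral and Poisson summation give

$$\ln\cosh(\sigma\sqrt N)=\int_0^\infty\frac{du}{u}(1-e^{-Nu})\sum_{l\ge1}e^{-(l-1/2)^2\pi^2u/\sigma^2}=\sigma\int K(du)\,\vartheta(u)(1-e^{-Nu}),$$

where $\vartheta(u)=\sum_{m\in\mathbb Z}(-1)^me^{-m^2\sigma^2/u}$ lies between 0 and 1. The kernel $(1-\sigma\vartheta)K$ is positive and satisfies (M2). With the single length $L=1$, it gives the same $I_N$ for all $N$ and $E$. Two different geometries then produce identical correlations, which is an exact instance of the ambiguity described in Ref. [5].

## 4 Conclusions

In a scaling cascade, the photon energy dependence of the γ-hadron correlation separates geometry from energy loss. The path-length distribution in each $x_E$ region and the factor $I_{AA}(x_E,L)$, which Ref. [4] obtained by simulation, are determined by the correlation in one centrality class. Only the unit of $L$ remains free.

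Theorems 2 and 3 rest on the factorized rate (2) and on path-independent vacuum stages. They do not cover formation times comparable to the medium size, which QPYTHIA includes, or medium response. For inclusive hadrons we have also neglected the variation of flavour content and fragmentation across the energy window. Theorem 3 uses analytic continuation and gives no bound on the propagation of experimental errors. For data of finite precision, the directly usable statements are the inequalities (7) and (8), which involve no derivative or limit.
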